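\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\SP}{\mathcal{SP}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\title{\bf Polynomiality of shifted Plancherel averages\\ via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han--Xiong and Matsumoto showed that the shifted Plancherel average of a
polynomial in the odd power sums depends polynomially on the size of the
partition. We give a short, self-contained proof, which also covers the
deformed measures and the content evaluations. The theorem is reduced to the
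fact that the $(r+1)$-st difference of $x^r$ is zero. Neither Schur
$Q$-functions nor any formula for the number of tableaux is needed.
\end{abstract}

\section{Introduction}

\subsection{Partitions}

We use the notation of \cite{M2017}. A \emph{strict partition} is a sequence
of integers $\lambda=(\lambda_1>\dots>\lambda_l>0)$, possibly empty. We write
$\ell(\lambda)=l$ and $|\lambda|=\lambda_1+\dots+\lambda_l$. Strict partitions
form a set $\SP$, and those with $|\lambda|=n$ form the subset $\SP_n$.
The \emph{shifted Young diagram} $S(\lambda)$ consists of the boxes $(i,j)$
with $1\le i\le\ell(\lambda)$ and $i\le j<i+\lambda_i$.

For $\lambda,\nu\in\SP$, write $\nu\searrow\lambda$ if $S(\nu)$ is
$S(\lambda)$ with one more box. This means that $\nu$ arises from $\lambda$ by
increasing a part by $1$ or by appending a part $1$. The number of chains
$\lambda\searrow\cdots\searrow\mu$, that is, of standard tableaux of shape
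$S(\lambda/\mu)$, is denoted by $g^{\lambda/\mu}$. We abbreviate
$g^{\lambda/\emptyset}$ to $g^\lambda$.

\subsection{Shifted Plancherel measure}

\begin{definition}
The \emph{shifted Plancherel measure} on $\SP_n$, and the corresponding
\emph{average} of a function $f$ on $\SP$, are
$$
\bP_n(\lambda)=\frac{2^{n-\ell(\lambda)}(g^\lambda)^2}{n!},
\qquad
\bE_n[f]=\sum_{\lambda\in\SP_n}\bP_n(\lambda)f(\lambda).
$$
\end{definition}

Put $p_r=x_1^r+x_2^r+\cdots$. The elements of
$\Gamma=\bQ[p_1,p_3,p_5,\dots]$ are called \emph{supersymmetric functions}.
They are evaluated on $\SP$ by
$f(\lambda)=f(\lambda_1,\dots,\lambda_{\ell(\lambda)},0,0,\dots)$.

\begin{thm}[\cite{M2017}]\label{thm:main}
For every $f\in\Gamma$, the average $\bE_n[f]$ is a polynomial in $n$.
\end{thm}

\subsection{A deformation}

Given $\mu\in\SP_m$ and $n\ge0$, put
$$
\bP_{\mu,n}(\lambda)=\frac{m!}{(n+m)!}\,2^{n-\ell(\lambda)+\ell(\mu)}\,
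\frac{g^\lambda}{g^\mu}\,g^{\lambda/\mu},
\qquad
\bE_{\mu,n}[f]=\sum_{\lambda\in\SP_{n+m}}\bP_{\mu,n}(\lambda)f(\lambda).
$$
Theorem \ref{thm:main} is the case $\mu=\emptyset$ of the next statement.

\begin{thm}[\cite{M2017}]\label{thm:mu}
Let $\mu\in\SP_m$. Then $\bP_{\mu,n}$ is a probability measure on
$\SP_{n+m}$. For every $f\in\Gamma$ there is a polynomial in $n$, of degree at
most $\deg f$, which equals $\bE_{\mu,n}[f]$ for all $n\ge0$.
\end{thm}

\subsection{Content evaluations}

A box $\square=(i,j)$ has \emph{content} $c_\square=j-i$. Put
$\widehat c_\square=\frac12c_\square(c_\square+1)$.

\begin{thm}[\cite{M2017}]\label{thm:content}
Let $F$ be a symmetric function over $\bQ$. Exactly one $\widehat F\in\Gamma$
satisfies $\widehat F(\lambda)=F(\widehat c_\square:\square\in S(\lambda))$
for all $\lambda\in\SP$.
\end{thm}

Together with Theorem \ref{thm:mu}, this gives the result of Han and Xiong.

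\begin{corollary}[\cite{HX2017}]
For every $\mu\in\SP$ and every symmetric function $F$, the
$\bP_{\mu,n}$-average of $F(\widehat c_\square:\square\in S(\lambda))$ is a
polynomial in $n$.
\end{corollary}

\subsection{Related research and the aim}

Polynomiality for the Plancherel measure on ordinary partitions is due to
Stanley \cite{Stanley}. Olshanski \cite{Olshanski} gave two further proofs for
contents, one by shifted Schur functions and one by Kerov's interlacing
coordinates. The two proofs that we know for strict partitions run parallel to
these.

Matsumoto \cite{M2017} starts from Ivanov's formula \cite{Ivanov} for
$g^{\lambda/\mu}/g^\lambda$ in terms of factorial Schur $Q$-functions. He builds
a basis of $\Gamma$ from projective characters and computes its averages
explicitly. Those explicit formulas go beyond polynomiality and are not
reproved here.

Han and Xiong \cite{HX2017} start from the shifted hook formula. They express
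ratios of hook products through the corners of the diagram and expand a
rational function in partial fractions (see also Petrov \cite{Petrov}). They
then show that a difference operator lowers a degree on polynomials in certain
sums over corners.

Thus each proof needs a closed formula for numbers of tableaux and a second
description of $\Gamma$. Our aim is to do without both. We use only the
definition of $g^{\lambda/\mu}$, and we treat the $p_r$ as they stand. Let $U$
be the operator that adds a box, and view $f\in\Gamma$ as a diagonal operator.
We show that repeated commutators with $U$ annihilate $f$. Since taking a
commutator is a derivation, it is enough to check this for a single $p_r$.
The binomial theorem then gives polynomiality.

The tools are not new. The operators of Section \ref{sec:operators} are the
neutral fermions of \cite{DJKM}, in the form used by Matsumoto in
\cite[\S3]{M2005}; our $U$ and $\phi_i$ are his $\alpha_{-1}$ and
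$2\widetilde\psi_i$. Lemma \ref{lem:relations} (i), (ii) and the relation
\eqref{eq:heis} appear there, and \eqref{eq:heis} is also an instance of
Fomin's duality of graded graphs \cite{Fomin}. Commuting diagonal operators
past box-adding operators is a technique of Okounkov and Pandharipande
\cite{OP}, and its analogue for strict partitions is used in \cite{GKLS}.
These papers work with explicit quadratic expressions in fermions, from whose
commutation relations polynomiality could also be extracted. Closest in spirit
is the recent paper \cite{HX2026}, where the lowering of degrees under such
commutators is applied to the Gelfand measure on ordinary partitions. Finally,
the expansion \eqref{eq:formula} is an operator form of the one in
\cite[\S2]{HX2017}.

Our contribution is the short deduction of Theorem \ref{thm:mu} from the
linear relations of Lemma \ref{lem:relations} alone, in which the iterated
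commutators are never written down. Every fact taken from the works above is
proved below.

\subsection{Outline of the paper}

Section \ref{sec:operators} and Subsection \ref{subsec:proof} contain the whole
proof of Theorems \ref{thm:main} and \ref{thm:mu}. The rest of Section
\ref{sec:averages} is a supplement on degrees and examples. Theorem
\ref{thm:content} is proved in Section \ref{sec:content}. Section
\ref{sec:remark} shows that even power sums cannot be allowed.

\section{Operators on the exterior algebra}\label{sec:operators}

\subsection{Definitions}

Let $V$ be the exterior algebra over $\bQ$ on generators $e_1,e_2,\dots$. It
has the basis
$$
e_\lambda=e_{\lambda_1}\wedge\dots\wedge e_{\lambda_{\ell(\lambda)}}
\quad(\lambda\in\SP),\qquad e_\emptyset=1.
$$
Give $V$ the scalar product for which this basis is orthogonal and
$\langle e_\lambda,e_\lambda\rangle=2^{-\ell(\lambda)}$. We say that
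$e_\lambda$ has \emph{size} $|\lambda|$. There are finitely many basis vectors
of each size, so an operator $A$ that shifts sizes by a fixed amount has an
adjoint $A^*$. We let $f\in\Gamma$ act on $V$ by
$fe_\lambda=f(\lambda)e_\lambda$.

Let $T$ be the derivation of $V$ with $Te_j=e_{j+1}$, and put
$$
Uv=Tv+v\wedge e_1 .
$$
Applied to $e_\lambda$, this increases one part by $1$ or appends a part $1$.
Terms with a repeated part vanish, and the others need no reordering. Hence
$Ue_\lambda=\sum_{\nu\searrow\lambda}e_\nu$, and so
\begin{equation}\label{eq:paths}
U^ne_\mu=\sum_{\lambda\in\SP_{|\mu|+n}}g^{\lambda/\mu}e_\lambda .
\end{equation}

Put $\sigma e_\lambda=(-1)^{\ell(\lambda)}e_\lambda$. For $j\ge1$, let
$\partial_j$ be the antiderivation that sends $e_j$ to $1$ and the other
generators to $0$; thus
$\partial_j(u\wedge v)=\partial_ju\wedge v+\sigma u\wedge\partial_jv$.
Up to sign, $\partial_j$ deletes the part $j$, and it gives $0$ if there is no
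such part.

\begin{definition}
The operators $\phi_i$ $(i\in\bZ)$ on $V$ are
$$
\phi_jv=2e_j\wedge v,\qquad \phi_0=\sigma,\qquad
\phi_{-j}=(-1)^j\partial_j\qquad(j\ge1).
$$
\end{definition}

Adding a part halves $\langle e_\lambda,e_\lambda\rangle$, so
$\phi_j^*=\partial_j$ for $j\ge1$. Therefore $\phi_i^*=(-1)^i\phi_{-i}$ for all
$i\in\bZ$.

\subsection{Commutation relations}

We write $[A,B]=AB-BA$.

\begin{lemma}\label{lem:relations}
For all $i\in\bZ$ and all odd $r\ge1$,
$$
\mathrm{(i)}\ \ [U,\phi_i]=\phi_{i+1},\qquad
\mathrm{(ii)}\ \ [U^*,\phi_i]=\phi_{i-1},\qquad
\mathrm{(iii)}\ \ [p_r,\phi_i]=i^r\phi_i .
$$
\end{lemma}

\begin{proof}
(i): For $i\ge1$, this is the identity
$U(e_i\wedge v)=e_{i+1}\wedge v+e_i\wedge Uv$.

For $i=0$, since $T$ commutes with $\sigma$, we have
$$
[U,\sigma]v=\sigma v\wedge e_1-\sigma(v\wedge e_1)
=2\sigma v\wedge e_1=2e_1\wedge v .
$$

Let $i=-j<0$. The commutator $[\partial_j,T]$ is an antiderivation. Its values
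on the generators show that it is $\partial_{j-1}$ if $j\ge2$, and $0$ if
$j=1$. Also, $\partial_j(v\wedge e_1)-\partial_jv\wedge e_1$ is $0$ if $j\ge2$,
and $\sigma v$ if $j=1$. So $[\partial_j,U]=\partial_{j-1}$ for $j\ge2$, and
$[\partial_1,U]=\sigma$. Now multiply by $(-1)^{j-1}$.

(ii): Take the adjoint of $[U,\phi_{-i}]=\phi_{1-i}$.

(iii): Adding the part $j$ changes $p_r(\lambda)$ by $j^r$. Deleting it changes
$p_r(\lambda)$ by $-j^r$, which is $(-j)^r$ because $r$ is odd. The operator
$\phi_0$ is diagonal and so commutes with $p_r$.
\end{proof}

\begin{lemma}\label{lem:scalar}
An operator $A$ on $V$ that commutes with every $\phi_i$ is a scalar.
\end{lemma}

\begin{proof}
For each $j$ we have $\partial_jAe_\emptyset=A\partial_je_\emptyset=0$, so no
$e_\lambda$ with a part $j$ occurs in $Ae_\emptyset$. Thus
$Ae_\emptyset=ce_\emptyset$ for some $c\in\bQ$. Since $A$ commutes with left
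multiplication by each $e_j$, we get $Ae_\lambda=ce_\lambda$ for all $\lambda$.
\end{proof}

\section{Shifted Plancherel averages}\label{sec:averages}

\subsection{Proof of polynomiality}\label{subsec:proof}

Define a linear form $w$ on $V$ by the finite sum
$$
w(v)=\sum_{N\ge0}\frac{2^N}{N!}\langle U^Ne_\emptyset,v\rangle .
$$
By \eqref{eq:paths} we have
$w(e_\lambda)=2^{|\lambda|-\ell(\lambda)}g^\lambda/|\lambda|!$, and hence
\begin{equation}\label{eq:average}
\bE_{\mu,n}[f]=\frac{w(fU^ne_\mu)}{w(e_\mu)} .
\end{equation}

\begin{prop}\label{prop:w}
We have $w(Uv)=w(v)$ for all $v\in V$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:relations} (i), (ii) and the Jacobi identity,
$$
[[U^*,U],\phi_i]=[U^*,\phi_{i+1}]-[U,\phi_{i-1}]=0 .
$$
So $[U^*,U]$ is a scalar. Since $U^*e_\emptyset=0$, this scalar is
$\langle Ue_\emptyset,Ue_\emptyset\rangle$, that is,
\begin{equation}\label{eq:heis}
[U^*,U]=\tfrac12 .
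\end{equation}
It follows that $U^*U^Ne_\emptyset=\frac N2U^{N-1}e_\emptyset$ for $N\ge1$.
Therefore
$$
w(Uv)=\sum_{N\ge1}\frac{2^N}{N!}\cdot\frac N2\,
\langle U^{N-1}e_\emptyset,v\rangle=w(v). \qedhere
$$
\end{proof}

For an operator $A$ on $V$, put $\delta A=AU-UA$. Then $\delta$ is a derivation
of the algebra of operators, and $\delta\phi_i=-\phi_{i+1}$.

\begin{prop}\label{prop:nil}
If $f\in\Gamma$ has degree at most $d$, then $\delta^{d+1}f=0$.
\end{prop}

\begin{proof}
Suppose that $[A,\phi_i]=a(i)\phi_{i+k}$ for all $i\in\bZ$. Then
\begin{equation}\label{eq:difference}
[\delta A,\phi_i]=\delta[A,\phi_i]-[A,\delta\phi_i]
=\bigl(a(i+1)-a(i)\bigr)\phi_{i+k+1}.
\end{equation}
So $\delta$ replaces $a$ by its difference. For $A=p_r$ with $r$ odd, we start
from $a(i)=i^r$ by Lemma \ref{lem:relations} (iii), and we reach $0$ after
$r+1$ steps. By Lemma \ref{lem:scalar}, $\delta^{r+1}p_r$ is a scalar. It
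raises sizes by $r+1$, so it is zero.

By linearity it remains to treat $f=p_{r_1}\cdots p_{r_s}$, with odd $r_t$ and
$r_1+\dots+r_s\le d$. In each term of the Leibniz expansion of
$\delta^{d+1}f$, some factor $p_{r_t}$ is differentiated more than $r_t$ times.
Hence every term vanishes.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:mu}]
Right multiplication by $U$ is the sum of two commuting maps, namely $\delta$
and left multiplication by $U$. The binomial theorem gives
$$
fU^n=\sum_{k=0}^n\binom nkU^{n-k}\,\delta^kf .
$$
Insert this in \eqref{eq:average}. Proposition \ref{prop:w} removes the factors
$U^{n-k}$, and Proposition \ref{prop:nil} removes the terms with $k>\deg f$.
Thus, for all $n\ge0$,
\begin{equation}\label{eq:formula}
\bE_{\mu,n}[f]=\sum_{k=0}^{\deg f}\binom nk\,
\frac{w\bigl((\delta^kf)e_\mu\bigr)}{w(e_\mu)} .
\end{equation}
This is a polynomial in $n$ of degree at most $\deg f$. For $f=1$ it equals
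$1$, so $\bP_{\mu,n}$ is a probability measure.
\end{proof}

\subsection{Bound for degrees}

Using $U^*$ alongside $U$ recovers the better bound that is implicit in the
induction of \cite{HX2017}.

\begin{prop}\label{prop:degree}
Let $f=p_{r_1}\cdots p_{r_s}$ with odd $r_t$, and put $M=\sum_t(r_t+1)$. Then
$\bE_{\mu,n}[f]$ has degree at most $M/2$ in $n$.
\end{prop}

\begin{proof}
The derivation $\varepsilon A=[U^*,A]$ commutes with $\delta$ by
\eqref{eq:heis}. The computation \eqref{eq:difference}, with $\varepsilon$ in
place of $\delta$, gives
$[\varepsilon A,\phi_i]=(a(i)-a(i-1))\phi_{i+k-1}$. So
$\varepsilon^j\delta^kp_r$ is a scalar for $j+k=r+1$, and is zero for
$j+k>r+1$. By the Leibniz rule, $\varepsilon^j\delta^kf=0$ for $j+k>M$.

Let $k>M/2$ and $m=|\mu|$. The binomial theorem gives
$$
(U^*)^{m+k}(\delta^kf)e_\mu
=\sum_{j=0}^{m+k}\binom{m+k}{j}(\varepsilon^j\delta^kf)\,(U^*)^{m+k-j}e_\mu .
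$$
For $j\ge k$ we have $\varepsilon^j\delta^kf=0$, and for $j<k$ we have
$(U^*)^{m+k-j}e_\mu=0$. So the left side is zero. Its scalar product with
$e_\emptyset$ is $2^{-m-k}(m+k)!\,w((\delta^kf)e_\mu)$. Hence the $k$-th term
of \eqref{eq:formula} vanishes.
\end{proof}

\subsection{Examples}

By Proposition \ref{prop:degree}, $\bE_n[p_3]$ is determined by its values
$0,1,8$ at $n=0,1,2$. Likewise, $\bE_n[p_5]$ is determined by its values
$0,1,32,173$ at $n=0,1,2,3$. We obtain
\begin{equation}\label{eq:examples}
\bE_n[p_3]=n+6\binom n2,\qquad
\bE_n[p_5]=n+30\binom n2+80\binom n3,
\end{equation}
in agreement with \cite{M2017}.

\section{Content evaluations}\label{sec:content}

As in \cite{M2017}, the point is that $x(x+1)$ is invariant under
$x\mapsto-1-x$.

\begin{proof}[Proof of Theorem \ref{thm:content}]
Since $F$ is a polynomial in the power sums, it is enough to prove existence
for $F=p_k$ with $k\ge1$. Let $b$ be the unique polynomial such that
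$$
b(0)=0,\qquad b(x+1)-b(x)=\Bigl(\frac{x(x+1)}2\Bigr)^k .
$$
By the invariance just noted, $-b(-x)$ satisfies the same two conditions, so
$b$ is odd. Row $i$ of $S(\lambda)$ has contents $0,1,\dots,\lambda_i-1$.
Therefore
$$
\sum_{\square\in S(\lambda)}(\widehat c_\square)^k
=\sum_{i=1}^{\ell(\lambda)}b(\lambda_i),
$$
and the right side is a fixed linear combination of
$p_1(\lambda),p_3(\lambda),\dots,p_{2k+1}(\lambda)$.

For uniqueness, let $f\in\Gamma$ vanish on $\SP$. For each $N$, substitute
$x_i=y_i+\dots+y_N$ in $f(x_1,\dots,x_N,0,\dots)$. The result vanishes whenever
$y_1,\dots,y_N$ are positive integers, so it is the zero polynomial. The
substitution is invertible and $N$ is arbitrary, so $f=0$.
\end{proof}

For $k=1$ we have $b(x)=(x^3-x)/6$. Thus $\widehat{p_1}=(p_3-p_1)/6$, and
\eqref{eq:examples} gives the identity $\bE_n[\widehat{p_1}]=\binom n2$ of
\cite{HX2017}.

\section{A remark on non-supersymmetric functions}\label{sec:remark}

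The parity of $r$ entered the proof of Theorem \ref{thm:mu} only through Lemma
\ref{lem:relations} (iii). It cannot be dispensed with, as one sees from $p_2$,
the test case raised at the end of \cite{M2017}. For $\lambda\in\SP_n$ with
$n\ge1$ we have $\ell(\lambda)\le\sqrt{2n}$, and the Cauchy--Schwarz inequality
gives $n^2/\ell(\lambda)\le p_2(\lambda)\le\sqrt{n\,p_3(\lambda)}$. Taking
averages, and using the concavity of the square root and \eqref{eq:examples},
we get
$$
\frac{n^{3/2}}{\sqrt2}\le\bE_n[p_2]\le\sqrt3\,n^{3/2}.
$$
Hence $\bE_n[p_2]$ is not a polynomial in $n$.

\end{document}
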